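\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ct}{\operatorname{ct}}

\begin{document}
\title[Coherent systems on curves of fixed gonality]{Coherent systems on general curves of fixed gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $C$ be a general curve of gonality $\gamma$ and large genus $g$. We prove that a semistable bundle $E$ of any fixed rank $n$ on $C$ satisfies
$h^0(E)h^1(E)\le(1+o(1))\,n^2g^2/(4\gamma-4)$, and we obtain the corresponding inequality for $\alpha$-semistable coherent systems. This follows from a statement in genus $0$: asymptotically, no semistable bundle has a direct image on the projective line whose splitting type has larger variance than that of $\cO_C$. Representations of the symmetric group give a converse. In units of $g/(2\gamma-2)$ per unit of rank, a pair of positive integers $(r,s)$ is asymptotically attained by $(h^0,h^1)$ if and only if $rs\le\gamma-1$.
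\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$. A {\it coherent system of type $(n,d,k)$} on $C$ consists of a vector bundle $E$ of rank $n$ and degree $d$ together with a $k$-dimensional space $V$ of sections of $E$. Given $\alpha>0$, one puts
$$
\mu_\alpha(E,V):=\frac{d+\alpha k}{n}
$$
and calls $(E,V)$ {\it $\alpha$-stable} ({\it $\alpha$-semistable}) if every non-zero proper subsystem has smaller (no larger) $\mu_\alpha$. The moduli space of $\alpha$-stable systems is written $G(\alpha;n,d,k)$; see \cite{BGMN} for the general theory. The first problem of the subject is to decide when this space is non-empty. It is closely tied to the question of how many sections a semistable bundle of given slope can have, that is, to Mercat's problem of finding the boundary of the Brill-Noether map \cite[section 3]{N}.

On $\PP^1$ the problem was taken up by Lange and Newstead \cite{LN}, using splitting types. Splitting types are also the key to linear systems on a general curve with a map $\pi:C\to\PP^1$ of degree $\gamma$. Here the case $n=1$ was solved by Pflueger \cite{P} and Jensen and Ranganathan \cite{JR}, and the answer was explained by H. Larson \cite{L} and Cook-Powell and Jensen \cite{CJ} in terms of the bundles $\pi_*E$. For $n=2$, bundles of small speciality on these curves have been studied by Choi, Flamini and Kim \cite{CFK1,CFK2}. In arbitrary rank one has Clifford's Theorem \cite{BGN} and its refinement by Clifford indices (see \cite{N}). For fixed $\gamma$ and slope $g-1$ these give $h^0(E)/n\le g/2+O(1)$, whereas line bundles satisfy $h^0\le g/\gamma+O(1)$. For curves on suitable K3 surfaces, Feyzbakhsh and Li \cite{FL} obtained $g/4+O(1)$.

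In this paper we find the inequality which governs all ranks on a general $\gamma$-gonal curve of large genus. We prove that every semistable bundle $E$ of rank $n$ satisfies
$$
\frac{h^0(E)}{n}\cdot\frac{h^1(E)}{n}\le\frac{g^2}{4(\gamma-1)}+O(g^{2-\delta}),\qquad\delta=\frac{2}{n^2\gamma^2}.\eqno(1)
$$
The main term does not depend on $n$ and is best possible. More precisely, let $r$ and $s$ be positive integers. We show that semistable bundles of bounded rank with
$$
\frac{h^0(E)}{\rk E}\ge(r+o(1))\frac{g}{2\gamma-2},\qquad\frac{h^1(E)}{\rk E}\ge(s+o(1))\frac{g}{2\gamma-2}
$$
exist as $g\to\infty$ {\it if and only if $rs\le\gamma-1$}. This is the classical Brill-Noether condition, with the genus replaced by $\gamma-1$. For example, if $\gamma-1$ is a square, the largest value of $h^0(E)/\rk E$ at slope $g-1+O(1)$ is asymptotic to $g/(2\sqrt{\gamma-1})$.

Section 2 fixes the notation. In section 3 we construct bundles on $\PP^1$ which depend only on $\pi$ and $n$, but which map to Schur functors of $\pi_*E$ for every $E$ of rank $n$, and we estimate their splitting types. In section 4 we combine this with invariant theory to bound the variance of the splitting type of $\pi_*E$ (Theorem 4.4). In section 5 we deduce (1), its analogue for coherent systems, and a Clifford theorem with coefficient $1/\gamma$. Section 6 contains the existence results and the criterion just stated (Theorem 6.3).

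Several ideas are borrowed. Lemma 3.1 is a genus $0$ form of the isomonodromy argument of Landesman and Litt \cite{LL}. The use of an invariant which does not vanish at the generic point to bound a degree goes back to Cornalba and Harris \cite{CH}, and the formalism of weighted filtrations is that of Faltings and W\"ustholz \cite{FW} and Totaro \cite{T}. The bundles $\cS_\lambda$ of section 6 and their degrees are found in the work of Castryck, Vermeulen and Zhao \cite{CVZ}.

We work over $\CC$, with $g\ge2$ and $\gamma\ge3$. The constants implied by $O(\ )$ depend only on $\gamma$ and on the rank.

\section{Preliminaries}

A covering $\pi:C\to\PP^1$ of degree $\gamma$ is {\it simple} if $C$ is connected and every fibre has at least $\gamma-1$ points. It then has $b=2g+2\gamma-2$ branch points. Simple coverings of given degree and genus form an irreducible variety, the Hurwitz space, on which the branch points are local coordinates \cite{F}. A statement holds for {\it general} $\pi$ if it holds on a non-empty Zariski open subset of this space. We put
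$$
e:=\frac{g+\gamma-1}{\gamma-1}=\frac{b}{2(\gamma-1)}.
$$

Let $\rho:X\to\PP^1$ be the Galois closure of a simple covering. Its group is $S_\gamma$, which permutes the $\gamma$ projections $p_1,\ldots,p_\gamma:X\to C$. There are $b\,\gamma!/2$ ramification points of $\rho$. At each of them the stabilizer is generated by a transposition $\tau=(u\,v)$, and both $p_u$ and $p_v$ are local isomorphisms onto a neighbourhood of the same ramification point of $\pi$. If $t$ is a coordinate on $\PP^1$ and $z$ is the branch point, we use on $X$ a local coordinate $\zeta$ with $\zeta^2=t-z$. Thus $\tau$ acts by $\zeta\mapsto-\zeta$.

For a bundle $E$ of rank $n$ on $C$, write $\mu(E)=\deg E/n$ and $E(j)=E\otimes\pi^*\cO(j)$. The bundle $\pi_*E$ has rank $N:=n\gamma$ and degree $\deg E-n(g+\gamma-1)$. For $a\in{\mathbb R}^N$ we denote by $\bar a$ the mean of the entries of $a$, and by $\|a-\bar a\|$ the Euclidean norm of $(a_i-\bar a)_i$. The {\it standard deviation} of a bundle $\cG\simeq\bigoplus_{i=1}^N\cO(a_i)$ on $\PP^1$ is
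$$
\sigma(\cG):=\frac{\|a-\bar a\|}{\sqrt N}.
$$
Now $\pi_*\cO_C$ is the sum of $\cO$ and a bundle of rank $\gamma-1$ and slope $-e$. Hence
$$
\sigma(\pi_*\cO_C)\ge\sigma_0:=\frac{e\sqrt{\gamma-1}}{\gamma}.\eqno(2)
$$

We use standard facts about representations, for which see \cite{FH}. Let $W_\Lambda$ be the irreducible representation of $GL_N$ with highest weight $\Lambda=(\Lambda_1\ge\cdots\ge\Lambda_N)$. The Casimir operator $\sum_{i,j}E_{ij}E_{ji}$ acts on both $W_\Lambda$ and $W_\Lambda^*$ by the scalar
$$
c(\Lambda)=\|\Lambda\|^2+\sum_{i<j}(\Lambda_i-\Lambda_j),\qquad\|\Lambda\|^2\le c(\Lambda)\le(\|\Lambda\|+N^2)^2.\eqno(3)
$$
By Weyl's dimension formula, $\dim W_\Lambda=O((1+\|\Lambda\|)^{N^2/2})$. If $W$ is a representation of $GL_N$ and $\cG$ is a bundle of rank $N$, we write $W(\cG)$ for the associated bundle.

\section{Bundles associated with a general covering}

Let $R\ne0$ be a finite-dimensional unitary representation of $S_\gamma$. Suppose that for each transposition $\tau$ we are given a self-adjoint operator $J_\tau$ on $R$ with non-negative integer eigenvalues, such that
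$$
\tau=(-1)^{J_\tau}\quad\mbox{and}\quad\eta J_\tau\eta^{-1}=J_{\eta\tau\eta^{-1}}\quad\mbox{for all }\eta\in S_\gamma.\eqno(4)
$$
Denote by $\theta$ the largest eigenvalue of the mean $\binom\gamma2^{-1}\sum_\tau J_\tau$.

These data define a sheaf $\cR$ on $\PP^1$. Its sections over $U$ are the equivariant maps $f:\rho^{-1}(U)\to R$ such that $\zeta^{-J_\tau}f$ is regular at every point fixed by a transposition $\tau$. Let $(\xi_i)$ be an orthonormal basis of $R$ with $J_\tau\xi_i=j_i\xi_i$. By (4), the germs $\zeta^{j_i}\xi_i$ at a point fixed by $\tau$ give a basis of $\cR$ at the corresponding branch point. So $\cR$ is a vector bundle, and $\rho^*\cR$ is the subsheaf of $R\otimes\cO_X$ which is generated by the $\zeta^{j_i}\xi_i$ at such points and equals $R\otimes\cO_X$ elsewhere.\\

{\bf Lemma 3.1:} {\it Fix $R$ and the $J_\tau$, and let $\pi$ be general. Suppose that $\cR$ has no direct factor $\cO(a-1)$, and let $\cK\subset\cR$ be the sum of the line bundle factors of degree $\ge a$. Then there is a subrepresentation $K\subset R$ such that $\rho^*\cK$ and $K\otimes\cO_X$ agree generically.}\\

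{\it Proof}: The construction of $\cR$ can be carried out in algebraic families. So the splitting type of $\cR$ is constant on a non-empty open subset of the Hurwitz space. Take $\pi$ in this subset, unbranched at $\infty$, and let $D$ be a small polydisc around $\pi$ with the branch points $z_1,\ldots,z_b$ as coordinates. Then $\cR$ extends to $\PP^1\times D$, and $\cK$ extends to a subbundle because the splitting type is constant.

Differentiation of $R$-valued functions defines a connection $\nabla$ on $\cR$ away from the divisors $D_l=\{t=z_l\}$. Near $D_l$ we have
$$
\nabla(\zeta^{j_i}\xi_i)=\frac{j_i}2\,\frac{d(t-z_l)}{t-z_l}\,\zeta^{j_i}\xi_i.
$$
Hence differentiation along $\partial/\partial z_l$ induces an $\cO$-linear map $\cK\to(\cR/\cK)(D_l)$. On each fibre $\PP^1$, the factors of the source have degree $\ge a$ and those of the target have degree $\le a-1$. So this map is zero.

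The vector field $\partial/\partial t+\sum_l\partial/\partial z_l$ is holomorphic on $\PP^1\times D$ and annihilates every $t-z_l$. It therefore induces a map $\cK\to\cR/\cK$, which is zero for the same reason. It follows that $\cK$ is generically preserved by differentiation along $\partial/\partial t$. Since $X$ is connected, $\rho^*\cK$ is generically a constant subspace $K$ of $R$, and $K$ is $S_\gamma$-invariant by equivariance.\hfill$\square$\\

{\bf Proposition 3.2:} {\it Fix $R$ and the $J_\tau$, and let $\pi$ be general. Then every line bundle factor of $\cR$ has degree at least}
$$
-\frac b2\,\theta-\dim R.
$$

{\it Proof}: Let $a_0$ be the smallest degree of a factor, and let $a-1$ be the first integer greater than $a_0$ which is not the degree of a factor. Take $\cK$ and $K$ as in Lemma 3.1 (they may be zero), and put $\cQ=\cR/\cK$ and $q=\rk\cQ$. The degrees occurring in $\cQ$ are $a_0,a_0+1,\ldots,a-2$, without gaps. So $\mu(\cQ)\le a_0+\dim R$, and it is enough to prove that $\mu(\cQ)\ge-b\theta/2$.

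Identify $R/K$ with $K^\perp$, and let $P$ be the orthogonal projection of $R$ onto $K^\perp$. Then $\rho^*\cQ$ is the image of $\rho^*\cR$ in $K^\perp\otimes\cO_X$. Consider a point of $X$ fixed by $\tau$, with $\xi_i$ and $j_i$ as above. For a set $I$ of $q$ indices put $\xi_I=\bigwedge_{i\in I}\xi_i$ and $j_I=\sum_{i\in I}j_i$. Let $\sum\omega_I\xi_I$ be a unit vector spanning $\bigwedge^qK^\perp$. The vectors $P\xi_i$, $i\in I$, form a basis of $K^\perp$ exactly when $\omega_I\ne0$. So the colength of $\rho^*\cQ$ in $K^\perp\otimes\cO_X$ at our point is
$$
\min\{j_I\,|\,\omega_I\ne0\}\le\sum_I|\omega_I|^2j_I=\tr(PJ_\tau).
$$
Since $P$ commutes with $S_\gamma$, this trace is independent of $\tau$ by (4). Averaging over $\tau$ shows that it is at most $q\theta$. Summing over the ramification points of $\rho$, we obtain $\gamma!\deg\cQ\ge-(b\,\gamma!/2)\,q\theta$, as required.\hfill$\square$\\

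We now describe the representations to which this will be applied. Fix $n$ and put
$$
M=M_1\oplus\cdots\oplus M_\gamma,\qquad M_v=\CC^n,\qquad L=\prod_vGL(M_v)\subset GL(M)=GL_N.
$$
The group $S_\gamma$ embeds in $GL(M)$ by permuting the summands, and it normalizes $L$. Let $W=W_\Lambda^*$, with a Hermitian product invariant under the unitary group, and let
$$
R=W^L,
$$
which we suppose to be non-zero. This is a unitary representation of $S_\gamma$.

For $\tau=(u\,v)$, decompose $W=\bigoplus_\kappa W^\kappa$ into isotypic components for the group $GL(M_u\oplus M_v)$, where $\kappa=(\kappa_1\ge\cdots\ge\kappa_{2n})$. The $W^\kappa$ are mutually orthogonal and are invariant under $L$ and $\tau$. In particular $R=\bigoplus(R\cap W^\kappa)$. The centre of $GL(M_u\oplus M_v)$ lies in $L$, so only weights with $\sum\kappa_i=0$ contribute to $R$. For these,
$$
j(\kappa):=\kappa_1+\cdots+\kappa_n\ge0.
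$$
Let $J'_\tau$ act on $R\cap W^\kappa$ as multiplication by $j(\kappa)$, and put
$$
J_\tau=J'_\tau+\tfrac12\left(1-\tau(-1)^{J'_\tau}\right).
$$
The second term is an orthogonal projection commuting with $J'_\tau$. It corrects the parity of the eigenvalues, so that (4) holds.\\

{\bf Lemma 3.3:} {\it For these operators,}
$$
\theta\le\sqrt{\frac{n\,c(\Lambda)}{\gamma(\gamma-1)}}+1.
$$

{\it Proof}: Let $\Omega$, $\Omega_\tau$ and $\Omega_v$ be the Casimir operators of $GL(M)$, $GL(M_u\oplus M_v)$ and $GL(M_v)$. Counting the terms $E_{ij}E_{ji}$ gives
$$
\sum_\tau\Omega_\tau=\Omega+(\gamma-2)\sum_v\Omega_v.
$$
Each $\Omega_v$ vanishes on $R$, so $\sum_\tau\Omega_\tau$ acts on $R$ as $c(\Lambda)$. If $\sum\kappa_i=0$, the first $n$ entries of $\kappa$ have sum $j(\kappa)$ and the last $n$ have sum $-j(\kappa)$. By (3), $\Omega_\tau$ then acts on $W^\kappa$ by a scalar which is at least $\|\kappa\|^2\ge2j(\kappa)^2/n$. Thus a unit vector $\xi\in R$ satisfies
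$$
\sum_\tau\|J'_\tau\xi\|^2\le\frac n2\,c(\Lambda).
$$
By the Cauchy-Schwarz inequality, the mean of the $\binom\gamma2$ numbers $\langle J'_\tau\xi,\xi\rangle$ is at most $\sqrt{nc(\Lambda)/(\gamma(\gamma-1))}$. Finally $J_\tau\le J'_\tau+1$.\hfill$\square$\\

Let $E$ be any bundle of rank $n$ on $C$. The bundle $\bigoplus_vp_v^*E$ on $X$ has structure group $L$, so $R\otimes\cO_X$ is canonically a subbundle of $W(\bigoplus_vp_v^*E)$. The natural map
$$
\rho^*\pi_*E\lra\bigoplus_vp_v^*E\eqno(5)
$$
is an isomorphism away from the ramification points. We therefore have a rational map from $R\otimes\cO_X$ to $\rho^*W(\pi_*E)$.\\

{\bf Lemma 3.4:} {\it This map restricts to a regular homomorphism}
$$
\rho^*\cR\lra\rho^*W(\pi_*E).
$$

{\it Proof}: Let $x\in X$ be fixed by $\tau=(u\,v)$. Trivialize $\bigoplus p_v^*E$ near $x$ by pulling back local frames of $E$, using the same frame $(\varepsilon_i)$ for $p_u$ and $p_v$. The ramification point $p_u(x)$ contributes the sections $\varepsilon_i$ and $\sqrt{t-z}\,\varepsilon_i$ to a local basis of $\pi_*E$. Under (5) these become $(\varepsilon_i,\varepsilon_i)$ and $\zeta(\varepsilon_i,-\varepsilon_i)$ in $M_u\oplus M_v$. So the image of (5) is $\zeta^{\Theta}(M\otimes\cO_X)$, where $\Theta\in\mathfrak{gl}(M_u\oplus M_v)$ is the projection onto the antidiagonal along the diagonal. Consequently
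$$
\rho^*W(\pi_*E)=\zeta^\Theta(W\otimes\cO_X)
$$
near $x$, where $\Theta$ now acts on $W$ through the Lie algebra.

Since $\Theta$ is a projection of rank $n$, its eigenvalues on $W^\kappa$ are at most $j(\kappa)$. If $\xi\in R\cap W^\kappa$ and $J_\tau\xi=j\xi$, then $j\ge j(\kappa)$, and so $\zeta^{-\Theta}(\zeta^j\xi)$ is regular. Such elements $\zeta^j\xi$ generate $\rho^*\cR$ at $x$.\hfill$\square$\\

{\bf Remark 3.5:} The bundle $\cR$ does not depend on $E$. This is what allows us to use the generality of $\pi$ without deforming or degenerating $E$.

\section{Bounds for the splitting type}

By a {\it weighted bundle} we mean a bundle $E$ on $C$ together with a finite decreasing filtration $(\cG^j)_{j\in\ZZ}$ of $\cG=\pi_*E$ by subbundles. Such a filtration is determined by its generic fibre. The {\it weights} $w=(w_1\ge\cdots\ge w_N)$ are the integers $j$, each repeated $\rk(\cG^j/\cG^{j+1})$ times. We write $\bar w(E)=\bar w$ for their mean, and put
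$$
\Delta(E):=\sum_j(j-\bar w)\deg(\cG^j/\cG^{j+1}).
$$
For any integer $j_0\le w_N$ this can be written as
$$
\Delta(E)=\sum_{j>j_0}\deg\cG^j+(j_0-\bar w)\deg\cG.\eqno(6)
$$
Subbundles and quotient bundles of $E$ become weighted bundles by means of the filtrations induced at the generic point. We call $E$ {\it generically semistable} if $\bar w(F)\le\bar w(E)$ for every non-zero subbundle $F$ of $E$. This condition makes no reference to degrees.\\

{\bf Lemma 4.1:} {\it Let $E$ be a weighted bundle, and let $0=F_0\subset F_1\subset\cdots\subset F_l=E$ be subbundles with non-zero quotients $E_i=F_i/F_{i-1}$. Put $\bar w_i=\bar w(E_i)$. Then}
$$
\Delta(E)\le\sum_i\Delta(E_i)+\sum_i(\bar w_i-\bar w)\deg E_i.\eqno(7)
$$

{\it Proof}: The weights of $E$ are those of all the $E_i$ taken together, so $\sum(\bar w_i-\bar w)\rk E_i=0$. The successive quotients of the sheaves $\cG^j\cap\pi_*F_i$ are subsheaves of full rank in the bundles $(\pi_*E_i)^j$. Hence $\deg\cG^j\le\sum_i\deg(\pi_*E_i)^j$. By (6) this gives (7) with $\deg\pi_*E_i$ in place of $\deg E_i$. These two degrees differ by a fixed multiple of $\rk E_i$, which does not affect the sum.\hfill$\square$\\

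Let $m$ be a positive integer and put $\Lambda=mN(w-\bar w)$, a dominant integral weight. The highest weight vector of $W_\Lambda$, taken in frames adapted to the filtration, spans a line subbundle
$$
\cL=\bigotimes_j\det(\cG^j/\cG^{j+1})^{mN(j-\bar w)}\subset W_\Lambda(\cG),\qquad\deg\cL=mN\Delta(E).
$$
Take $W=W_\Lambda^*$ in the construction of section 3 (with $\cR=0$ if $W^L=0$). Lemma 3.4 gives a homomorphism
$$
\rho^*\cR\lra\rho^*W(\cG)\lra\rho^*\cL^{-1}.\eqno(8)
$$

{\bf Lemma 4.2:} {\it There is a positive integer $m$, depending only on $n$ and $\gamma$, such that (8) is non-zero for every generically semistable weighted bundle of rank $n$.}\\

{\it Proof}: Let ${\mathbb K}$ be an algebraic closure of $\CC(X)$. By (5) we may identify the fibre of $\cG$ over ${\mathbb K}$ with $M_{\mathbb K}=M\otimes{\mathbb K}$. Write $(M^j)$ for its filtration. Call a subspace $F\subset M_{\mathbb K}$ {\it graded} if it is a direct sum of subspaces of the $M_v\otimes{\mathbb K}$. Equivalently, $F$ is a module over $\CC(C)\otimes_{\CC(t)}{\mathbb K}$. Put
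$$
\wt(F)=\sum_{j>w_N}\dim(F\cap M^j)+(w_N-\bar w)\dim F.
$$
Then $\wt(0)=\wt(M_{\mathbb K})=0$, and
$$
\wt(F+F')+\wt(F\cap F')\ge\wt(F)+\wt(F').
$$
So there is a unique largest graded subspace on which $\wt$ attains its maximum among graded subspaces. It is invariant under the Galois group of ${\mathbb K}$ over $\CC(t)$, and therefore comes from a subbundle of $E$. Generic semistability now shows that $\wt(F)\le0$ for all graded $F$.

Put $\Lambda_0=N(w-\bar w)$ and let $z_0\in W_{\Lambda_0}$ be a highest weight vector. Choose $\varphi\in GL(M_{\mathbb K})$ taking the standard basis to a basis adapted to $(M^j)$. We can realize $W_{\Lambda_0}$ in a tensor product of exterior powers of $M$, twisted by $\det^{N(w_N-\bar w)}$. Then $\varphi z_0$ is, up to a scalar, the product of the $N$th tensor powers of the Pl\"ucker vectors of the $M^j$ for $j>w_N$.

Consider a one-parameter subgroup of $L_{\mathbb K}$, and let $F^i$ be the sum of its eigenspaces of weight $\ge i$ in $M_{\mathbb K}$. These subspaces are graded. The lowest weight occurring in the Pl\"ucker vector of $M^j$ is
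$$
\sum_ii\left(\dim(F^i\cap M^j)-\dim(F^{i+1}\cap M^j)\right).
$$
Hence the lowest weight occurring in $\varphi z_0$ is
$$
N\sum_ii\left(\wt(F^i)-\wt(F^{i+1})\right)=N\sum_i\wt(F^i)\le0.
$$
By the Hilbert-Mumford criterion \cite{MFK}, there is an $L$-invariant form on $W_{\Lambda_0}$, of some degree $m'>0$, which does not vanish at $\varphi z_0$.

It remains to make the degree uniform. Let $A$ be the algebra of regular functions on $GL_N$ which are invariant on the left under $L$ and on the right under the upper unipotent subgroup. It is graded by dominant weights. Its part of degree $\Lambda$ is $(W_\Lambda^*)^L$, a linear form being evaluated on the translates of a highest weight vector. Since $L$ is reductive, $A$ is finitely generated \cite[\S9]{G}. Fix a finite set of homogeneous generators.

We have found an element of $A$ of degree $m'\Lambda_0$ which is non-zero at $\varphi$. So $\Lambda_0$ is a non-negative rational combination of the degrees of those generators which are non-zero at $\varphi$. By Carath\'eodory's Theorem we may take these degrees to be linearly independent. There are only finitely many linearly independent sets of degrees of generators, so one integer $m$ clears the denominators in all cases. A monomial in the generators then gives an element of $(W_{m\Lambda_0}^*)^L$ which is non-zero at $\varphi$. This says that (8) is non-zero at the generic point.\hfill$\square$\\

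{\bf Proposition 4.3:} {\it Fix $n$ and $w$, and let $\pi$ be general. Then every generically semistable weighted bundle $E$ of rank $n$ with weights $w$ satisfies
$$
\Delta(E)\le\sigma_0\sqrt N\,\|w-\bar w\|+O\left(g+(1+\|w-\bar w\|)^{N^2/2}\right),
$$
where the implied constant does not depend on $w$.}\\

{\it Proof}: Take $m$ as in Lemma 4.2 and $\Lambda=mN(w-\bar w)$. Since (8) is non-zero, $\cR$ has a line bundle factor of degree at most $-\deg\cL$. By Proposition 3.2, Lemma 3.3 and (3),
$$
mN\Delta(E)\le\frac b2\left(\sqrt{\frac n{\gamma(\gamma-1)}}\,(\|\Lambda\|+N^2)+1\right)+\dim W_\Lambda.
$$
Now divide by $mN$, and use Weyl's estimate for $\dim W_\Lambda$ together with the identity $\frac b2\sqrt{n/(\gamma(\gamma-1))}=\sigma_0\sqrt N$.\hfill$\square$\\

{\bf Theorem 4.4:} {\it Fix $\gamma$ and $n$, and put $\delta=2/(n\gamma)^2$. Let $\pi:C\to\PP^1$ be a general covering of degree $\gamma$ and genus $g$. Then every semistable bundle $E$ of rank at most $n$ on $C$ satisfies}
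$$
\sigma(\pi_*E)\le\frac{g+\gamma-1}{\gamma\sqrt{\gamma-1}}+O(g^{1-\delta}).
$$

{\it Proof}: The main term is $\sigma_0$. We may assume that $E$ has rank $n$, since $\delta$ decreases with $n$. Put $T=\lceil g^\delta\rceil+2N$. There are finitely many weight vectors of length at most $N$ with entries in $[-T,T]$. We take $\pi$ so that Proposition 4.3 holds for all of them.

Write $\pi_*E=\bigoplus\cO(a_i)$ with $a_1\ge\cdots\ge a_N$. We may suppose that $\|a-\bar a\|\ne0$. Make $E$ into a weighted bundle by setting
$$
w_i=\left\lfloor\frac{T(a_i-\bar a)}{\|a-\bar a\|}\right\rfloor,\qquad\cG^j=\bigoplus_{w_i\ge j}\cO(a_i).
$$
Then $|w_i|\le T$ and
$$
\Delta(E)=\sum_iw_i(a_i-\bar a)\ge(T-\sqrt N)\|a-\bar a\|,\qquad\|w\|\le T+\sqrt N.\eqno(9)
$$

The mean weight takes only finitely many values on non-zero subbundles of $E$. Choose $F_1\subset E$ for which it is largest, then $F_2/F_1\subset E/F_1$ in the same way, and so on. The quotients $E_i=F_i/F_{i-1}$ are generically semistable and $\bar w_1\ge\cdots\ge\bar w_l$. Since $E$ is semistable, summation by parts gives
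$$
\sum_i(\bar w_i-\bar w)\deg E_i=\sum_{i<l}(\bar w_i-\bar w_{i+1})\left(\deg F_i-\mu(E)\rk F_i\right)\le0.
$$
So $\Delta(E)\le\sum\Delta(E_i)$ by Lemma 4.1.

Let $w^{(i)}$ be the weight vector of $E_i$ and $N_i$ its length. We have $\sum N_i=N$ and $\sum\|w^{(i)}-\bar w_i\|^2\le\|w\|^2$. Moreover $T^{N^2/2}=O(g)$. Proposition 4.3 and the Cauchy-Schwarz inequality therefore give
$$
\Delta(E)\le\sigma_0\sum_i\sqrt{N_i}\,\|w^{(i)}-\bar w_i\|+O(g)\le\sigma_0\sqrt N\,\|w\|+O(g).
$$
Comparing this with (9), we find
$$
\sigma(\pi_*E)\le\frac{T+\sqrt N}{T-\sqrt N}\,\sigma_0+O(g/T)=\sigma_0+O(g^{1-\delta}).
$$
This completes the proof.\hfill$\square$\\

{\bf Remark 4.5:} By (2), applied to $E=\cO_C^n$, the main term cannot be reduced in any rank. For $n=1$ the possible splitting types are known exactly \cite{L}.

\section{Necessary conditions for non-emptiness}

In this section $n$ and $\gamma$ are fixed, and $\delta$ and $\pi$ are as in Theorem 4.4. Let $E$ be a semistable bundle of rank at most $n$, and write $\pi_*E=\bigoplus_{i=1}^N\cO(a_i)$, where now $N=\gamma\rk E$. Let $f$ be the proportion of indices for which $a_i\ge0$. Since $\chi(E)=N(\bar a+1)$,
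$$
h^0(E)-f\chi(E)=\sum_{a_i\ge0}(a_i-\bar a)\le\sqrt{Nf(1-f)}\,\|a-\bar a\|.
$$
So Theorem 4.4 gives
$$
\frac{h^0(E)-f\chi(E)}{\rk E}\le\sqrt{f(1-f)}\left(e\sqrt{\gamma-1}+O(g^{1-\delta})\right).\eqno(10)
$$

{\bf Theorem 5.1:} {\it Every semistable bundle $E$ of rank at most $n$ on $C$ satisfies}
$$
\frac{h^0(E)\,h^1(E)}{(\rk E)^2}\le\frac{g^2}{4(\gamma-1)}+O(g^{2-\delta}).
$$

{\it Proof}: We may assume that $h^0(E)$ and $h^1(E)$ are both positive, so that $0<f<1$. Then
$$
h^0(E)-f\chi(E)=(1-f)h^0(E)+fh^1(E)\ge2\sqrt{f(1-f)\,h^0(E)h^1(E)}.
$$
Insert this in (10), cancel $\sqrt{f(1-f)}$ and square.\hfill$\square$\\

{\bf Corollary 5.2:} {\it Suppose that, for some $\alpha>0$, there is an $\alpha$-semistable coherent system of type $(n,d,k)$ on $C$. Then
$$
k\,(k-d+n(g-1))\le\frac{n^2g^2}{4(\gamma-1)}+O(g^{2-\delta}).
$$
In particular this holds whenever $G(\alpha;n,d,k)\ne\emptyset$.}\\

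{\it Proof}: We may assume that both factors on the left are positive. Let $(E,V)$ be such a system, and let $E'$ be the last quotient in the Harder-Narasimhan filtration of $E$. Thus $E'$ is semistable and $\mu(E')\le d/n$. If $V'$ is the image of $V$ in $H^0(E')$, then $\mu_\alpha(E',V')\ge\mu_\alpha(E,V)$. Hence $h^0(E')/\rk E'\ge k/n$, and by Riemann-Roch $h^1(E')/\rk E'\ge(k-d)/n+g-1$. Now apply Theorem 5.1 to $E'$.\hfill$\square$\\

For small slopes one can do better: the factor $\frac12$ in Clifford's Theorem can be replaced by $\frac1\gamma$.\\

{\bf Proposition 5.3:} {\it If $E$ is semistable of rank at most $n$ and $0\le\mu(E)\le\frac{\gamma g}{2(\gamma-1)}$, then}
$$
h^0(E)\le\frac{\deg E}\gamma+O(g^{1-\delta}).
$$

{\it Proof}: We use induction on the rank. Suppose first that $f<1/\gamma$. All sections of $E$ lie in the image of $\pi^*\bigoplus_{a_i\ge0}\cO(a_i)\to E$, which has rank less than $\rk E$. The Harder-Narasimhan factors of this image have slope at most $\mu(E)$. Those of negative slope have no sections, and the inductive hypothesis applies to the others. This gives the result.

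Now suppose that $f\ge1/\gamma$. We have $2\sqrt{(\gamma-1)f(1-f)}\le(\gamma-1)f+(1-f)$ and $g-1=(\gamma-1)e-\gamma$. So (10) implies
$$
\frac{h^0(E)}{\rk E}\le\frac e2+f\left(\mu(E)-\frac{\gamma e}2\right)+O(g^{1-\delta}).
$$
The coefficient of $f$ is negative, and replacing $f$ by $1/\gamma$ gives the assertion.\hfill$\square$\\

{\bf Remark 5.4:} (a) The bundles $\cO_C(j)^n$ show that Proposition 5.3 is asymptotically sharp throughout its range.

(b) For $\gamma\ge4$ the generality of $\pi$ is essential in Theorem 5.1. A smooth curve of bidegree $(\gamma,l)$ on $\PP^1\times\PP^1$ has genus $(\gamma-1)(l-1)$ and canonical bundle $\cO(\gamma-2,l-2)$. The restriction of $\cO(\lfloor\gamma/2\rfloor-1,\lfloor l/2\rfloor-1)$ has $h^0h^1\ge\lfloor\gamma^2/4\rfloor\lfloor l^2/4\rfloor$. For large $l$ this exceeds our bound by a factor of about $\lfloor\gamma^2/4\rfloor/(\gamma-1)$.

\section{Existence results}

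Here $\pi$ is any simple covering. For a Young diagram $\lambda$, let $U_\lambda$ be the corresponding irreducible representation of the symmetric group. The {\it content} of the box in row $i$ and column $j$ is $j-i$, and $\ct(\lambda)$ denotes the sum of the contents of the boxes of $\lambda$.

If $\lambda$ has $\gamma$ boxes, let $\cS_\lambda$ be the bundle on $\PP^1$ of equivariant maps from $X$ to $U_\lambda$. It is the bundle $\cR$ of section 3 for $R=U_\lambda$ and $J_\tau=\frac12(1-\tau)$, so its degree is $-\frac b2\tr J_\tau$. By Frobenius' formula, the trace of $\tau$ on $U_\lambda$ is $\dim U_\lambda\cdot\ct(\lambda)/\binom\gamma2$. Hence (compare \cite{CVZ})
$$
\mu(\cS_\lambda)=-\frac b4+\frac e\gamma\,\ct(\lambda).\eqno(11)
$$

{\bf Lemma 6.1:} {\it Let $r,s$ be positive integers with $rs\le\gamma-1$. Then there is a generically semistable weighted bundle $E$ of rank $n\le\sqrt{(\gamma-1)!}$, with all weights equal to $0$ or $1$, such that}
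$$
\bar w(E)=1-p,\qquad\Delta(E)=npre,\qquad\mbox{\it where }\ p\ge\frac s{r+s}.
$$

{\it Proof}: Choose a diagram $\nu$ with $\gamma-1$ boxes and exactly $r$ rows, all of length $\nu_i\ge s$. Regard $C$ as $X/S_{\gamma-1}$, and let $E$ be the bundle on $C$ of $S_{\gamma-1}$-equivariant maps from $X$ to $U_\nu$. Its rank is $n=\dim U_\nu\le\sqrt{(\gamma-1)!}$.

Let $U$ be the representation of $S_\gamma$ induced from $U_\nu$. Then $\pi_*E$ is the bundle of $S_\gamma$-equivariant maps from $X$ to $U$. By the branching rule
$$
\pi_*E=\bigoplus_\lambda\cS_\lambda,
$$
where $\lambda$ runs over the diagrams obtained by adding one box to $\nu$. The trace of a transposition on $U$, divided by $\dim U$, is $\frac{\gamma-2}\gamma\ct(\nu)/\binom{\gamma-1}2=\ct(\nu)/\binom\gamma2$. So, as in (11),
$$
\mu(\pi_*E)=-\frac b4+\frac e\gamma\,\ct(\nu).
$$

Let $\lambda_0$ be obtained by adding a box in row $r+1$. This box has content $-r$, so $\mu(\cS_{\lambda_0})=\mu(\pi_*E)-re/\gamma$. By the hook length formula,
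$$
p:=\frac{\rk\cS_{\lambda_0}}{\rk\pi_*E}=\prod_{i=1}^r\frac{\nu_i+r-i}{\nu_i+r-i+1}\ge\prod_{i=1}^r\frac{s+r-i}{s+r-i+1}=\frac s{r+s}.
$$
Define a filtration by $\cG^0=\pi_*E$, $\cG^1=\bigoplus_{\lambda\ne\lambda_0}\cS_\lambda$ and $\cG^2=0$. Then $\bar w=1-p$ and
$$
\Delta(E)=p\deg\pi_*E-\deg\cS_{\lambda_0}=npre.
$$

To check generic semistability, evaluate at a general point $x\in X$. This identifies the fibre $\bigoplus_vE_{p_v(x)}$ of $\pi_*E$ with $U=\bigoplus_vU_v$, the orthogonal direct sum of the translates of $U_\nu$. The orthogonal projection $P$ onto the fibre $G$ of $\cG^1$ commutes with $S_\gamma$. The stabilizer of $v$ acts irreducibly on $U_v$, so by Schur's Lemma the diagonal block of $P$ on $U_v$ is a scalar. This scalar is independent of $v$, and hence equal to $1-p$.

Now let $F\subset E$ be a non-zero subbundle. The fibre $F'$ of $\pi_*F$ is a direct sum of subspaces of the $U_v$. If $P'$ is the orthogonal projection onto $F'$, then
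$$
\dim(G\cap F')\le\tr(P'PP')=(1-p)\dim F'.
$$
This says that $\bar w(F)\le\bar w(E)$.\hfill$\square$\\

{\bf Theorem 6.2:} {\it Let $\pi$ be any simple covering, let $r,s$ be positive integers with $rs\le\gamma-1$, and let $\mu_0$ be a real number. Then there is a stable bundle $E$ on $C$ of rank at most $\sqrt{(\gamma-1)!}$ with $\mu_0\le\mu(E)<\mu_0+\gamma$ and
$$
\frac{h^0(E)}{\rk E}\ge\frac r{r+s}\,(se+\mu_0-g+1).\eqno(12)
$$
Moreover $E$ can be chosen so that $(E,H^0(E))$ is $\alpha$-stable for all $\alpha>0$.}\\

{\it Proof}: Start with the weighted bundle $E$ of Lemma 6.1. Refine its Harder-Narasimhan filtration to a filtration $(F_i)$ whose quotients $E_1,\ldots,E_l$ are stable of non-increasing slopes. Since $E$ is generically semistable, summation by parts gives
$$
\sum_i(\bar w_i-\bar w)\deg E_i=\sum_{i<l}\left(\mu(E_i)-\mu(E_{i+1})\right)\left(\bar w(F_i)-\bar w\right)\rk F_i\le0.
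$$
So $\sum\Delta(E_i)\ge npre$ by Lemma 4.1.

Put $\chi_0=\mu_0-g+1$, and choose integers $j_i$ with $\mu_0\le\mu(E_i(j_i))<\mu_0+\gamma$. The subbundle $(\pi_*E_i)^1$ has rank $\bar w_i\rk\pi_*E_i$, so
$$
h^0(E_i(j_i))\ge\chi\left((\pi_*E_i)^1\otimes\cO(j_i)\right)=\Delta(E_i)+\bar w_i\,\chi(E_i(j_i)).
$$
Here $\bar w_i\ge0$ and $\chi(E_i(j_i))\ge\chi_0\rk E_i$. Summing over $i$, we see that for some $i$
$$
\frac{h^0(E_i(j_i))}{\rk E_i}\ge pre+(1-p)\chi_0.
$$
If $\chi_0\le re$, the right hand side is non-decreasing in $p$, and $p\ge s/(r+s)$ gives (12) for $E_i(j_i)$. If $\chi_0>re$, then (12) follows from Riemann-Roch.

For the last statement, choose $E$ of least rank among all stable bundles of slope less than $\mu_0+\gamma$ which satisfy (12). After twisting by an effective divisor we may suppose that $\mu_0\le\mu(E)<\mu_0+\gamma$. A non-zero proper subbundle $F$ of $E$ is an iterated extension of stable bundles of smaller rank and slope than $E$, and none of these satisfies (12). Thus $\mu(F)<\mu(E)$ and $h^0(F)/\rk F<h^0(E)/\rk E$. This implies $\alpha$-stability for all $\alpha>0$.\hfill$\square$\\

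Say that a pair $(x,y)$ of non-negative real numbers is {\it attained} if, for infinitely many $g$, the general covering of degree $\gamma$ and genus $g$ carries a semistable bundle $E$, of rank bounded independently of $g$, with
$$
\frac{h^0(E)}{\rk E}\ge(x+o(1))\frac g{2\gamma-2},\qquad\frac{h^1(E)}{\rk E}\ge(y+o(1))\frac g{2\gamma-2}.
$$

{\bf Theorem 6.3:} {\it If $(x,y)$ is attained, then $xy\le\gamma-1$. Conversely, $(x,y)$ is attained whenever
$$
\frac xr+\frac ys\le2
$$
for some positive integers $r,s$ with $rs\le\gamma-1$. In particular, a pair $(r,s)$ of positive integers is attained if and only if $rs\le\gamma-1$.}\\

{\it Proof}: The first assertion follows from Theorem 5.1. For the second we may assume that $x/r+y/s=2$. Apply Theorem 6.2 with $\mu_0=g-1+(x-y)e/2$. The right hand side of (12) is then $xe/2$, and Riemann-Roch gives $h^1(E)/\rk E>ye/2-\gamma$. For the last assertion take $(x,y)=(r,s)$.\hfill$\square$\\

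{\bf Remark 6.4:} The appearance of Young diagrams can be understood from Theorem 4.4. For any diagram $\nu$, the contents of the boxes which can be added to $\nu$, weighted by the dimensions of the $U_\lambda$, form Kerov's transition measure \cite{K}. This has mean $0$ and variance equal to the number of boxes of $\nu$. By (11), the slopes of the $\cS_\lambda$ in Lemma 6.1, weighted by rank, therefore have standard deviation exactly $\sigma_0$ for every $\nu$. There is also a parallel in frame theory. Lemma 3.3 plays the part of the Welch bound for $\gamma$ subspaces of a Hermitian space, and arrangements attaining that bound are constructed from Young diagrams in \cite{FIJM}.\\

{\bf Remark 6.5:} By Theorem 6.3, if $x,y\ge1$ and $xy\le\gamma-1$, then $(x-1,y-1)$ is attained. So the boundary of the attained region lies within one unit, in each coordinate, of the hyperbola $xy=\gamma-1$, and it meets the hyperbola at all of its integral points. We have not determined the boundary exactly between these points. Note also that our error terms depend on the rank; we make no claim about bundles of arbitrarily large rank on one fixed curve.\\

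{\bf Example 6.6:} Let $\gamma=5$ and $\nu=(2,2)$, and suppose that $g$ is even. The bundle $E$ of Lemma 6.1 has rank $2$, and $E(\frac g2+1)$ has degree $2g-2$ and at least $2e=\frac g2+2$ sections. This agrees asymptotically with the bound of Theorem 5.1. By comparison, a sum of two line bundles of degree $g-1$ on a general pentagonal curve has at most $\frac{2g}5+O(1)$ sections. For $g=8$ we obtain the type $(2,14,6)$, which is that of Mukai's embedding of a general curve of genus $8$ in the Grassmannian $Gr(2,6)$ \cite{M}.

\end{document}
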